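\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lk}{lk}

\title[Completeness of LMO invariant constraints]{On the completeness of LMO invariant constraints for surgery problems for knots in $S^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the LMO invariant accounts for every polynomial relation among the finite type invariants of two knots with the same non-zero Dehn surgery, and of a knot with reflectively cosmetic surgeries along opposite integer slopes. In particular, every non-zero integer is a reflectively cosmetic slope of infinitely many chiral knots.
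\end{abstract}

\maketitle

\section{Introduction}

All knots in this paper are oriented and lie in $S^3$. The result of Dehn surgery on $K$ with slope $r$ is written $S^3(K,r)$, and $\cong$ stands for orientation preserving homeomorphism. The slope $r$ is \emph{characterizing} for $K$ if $S^3(K,r)\cong S^3(K',r)$ forces $K'=K$ as unoriented knots. Slopes $r\ne r'$ are \emph{purely cosmetic} if $S^3(K,r)\cong S^3(K,r')$, and \emph{reflectively} (or \emph{chirally}) \emph{cosmetic} if $S^3(K,r)\cong -S^3(K,r')$.

Finite type invariants restrict all of these coincidences. Write $a_{2m}$ for the coefficients of the Conway polynomial. The first restriction, due to Boyer and Lines \cite{boli}, concerns $a_2$; one in degree three was found by Ichihara and Wu \cite{iw}. Ito \cite[Theorem 1.2]{ito} computed the LMO invariant of $S^3(K,r)$ in degrees two and three, in terms of canonical finite type invariants $v_2,v_3,\dots$ of $K$. For $r\ne0$ he deduced the following.
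\begin{itemize}
\item[--] If $S^3(K,r)\cong S^3(K',r)$ then, besides $a_2(K)=a_2(K')$, a linear relation depending on $r$ holds between $a_4(K)-a_4(K')$ and $v_3(K)-v_3(K')$.
\item[--] If $S^3(K,r)\cong -S^3(K,-r)$ then $v_3(K)=v_5(K)=0$.
\end{itemize}
He obtained constraints of higher degree under $C_n$-equivalence hypotheses \cite[Theorems 1.7, 1.8]{ito}, and asked whether $S^3(K,r)\cong-S^3(K,-r)$ makes $K$ amphicheiral. These constraints have since been combined with Floer homology and quantum invariants \cite{bs,iis,var}.

The purely cosmetic problem was later reduced to the slopes $\pm2$ \cite{dlm}, and its solution is announced in \cite{oa}. The other two coincidences do occur. Hayden, Piccirillo and Wakelin \cite{hpw} found distinct knots with the same $r$-surgery for every $r$. Ren \cite{ren} found chiral hyperbolic knots for which $\pm1/q$ are reflectively cosmetic, with $q$ large. It remains to ask how many constraints there are beyond Ito's, and whether some of them are invisible to the LMO invariant.

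We determine all the constraints, in every degree and without $C_n$-equivalence hypotheses. Let $\cV$ be the algebra of $\Q$-valued finite type invariants of knots. A \emph{constraint} on a set of knots is an element of $\cV$ vanishing on the set. A constraint on a set of pairs of knots is an element of $\cV\otimes\cV$ vanishing on the set. Let $\lambda_\alpha(M)$ be the coordinates of the logarithm of the LMO invariant of $M$, in a homogeneous basis of the space of connected diagrams. Let $z(K)$ be the primitive Kontsevich invariant, normalized to vanish on the unknot, and $z_{e,k}(K)$ its part with $k$ legs and Euler characteristic $-e$ (see Section \ref{section:LMO}).

\begin{theorem}
\label{theorem:pair}
Let $r\in\Q\setminus\{0\}$, and consider the pairs $(K,K')$ with $S^3(K,r)\cong S^3(K',r)$.
\begin{enumerate}
\item[(i)] The constraints on these pairs are exactly the elements of the ideal generated by
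\[ \lambda_\alpha(S^3(K,r))-\lambda_\alpha(S^3(K',r)). \]
None of these generators can be omitted.
\item[(ii)] The constraints express each $z_{e,2}(K')$ as a polynomial in the coordinates of $z(K)$ and of the $z_{e',k}(K')$ with $k\ge3$. The latter coordinates are algebraically independent on this set of pairs.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{theorem:cosmetic}
Let $p\in\Z\setminus\{0\}$, and consider the knots $K$ with $S^3(K,p)\cong -S^3(K,-p)$.
\begin{enumerate}
\item[(i)] The constraints on these knots are exactly the elements of the ideal generated by
\[ \lambda_\alpha(S^3(K,p))-\lambda_\alpha(-S^3(K,-p))\qquad(\deg\lambda_\alpha\ge2). \]
None of these generators can be omitted.
\item[(ii)] The coordinates of the $z_{e,k}(K)$ with $e$ even or $k\ge5$ are algebraically independent on this set of knots.
\end{enumerate}
\end{theorem}

That the displayed expressions are constraints is immediate from the surgery formula of Bar-Natan and Lawrence \cite{bl}, and Ito's formulas give the generators of degree at most three. The new assertions are that the generators are independent and that there is nothing else. In other words, actual examples are Zariski dense among the formal solutions of the LMO equations.

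We say that $v\in\cV$ is \emph{determined by $r$-surgery} if $S^3(K,r)\cong S^3(K',r)$ implies $v(K)=v(K')$.

\begin{corollary}
\label{corollary:pair}
Let $r,r'\in\Q\setminus\{0\}$ with $r\ne r'$.
\begin{enumerate}
\item[(i)] An invariant $v\in\cV$ is determined by $r$-surgery if and only if it is a polynomial in the $\lambda_\alpha(S^3(K,r))$.
\item[(ii)] If $v\in\cV$ is determined by $r$-surgery and also by $r'$-surgery, then $v$ is a polynomial in $a_2$.
\item[(iii)] Every polynomial relation among the $a_{2m}(K)$ and $a_{2m}(K')$ that holds whenever $S^3(K,r)\cong S^3(K',r)$ is a multiple of $a_2(K)-a_2(K')$.
\item[(iv)] For every knot $J$ and every $m$, there is a knot $K$ for which $r$ is not characterizing and whose invariants in $\cV$ of degree $\le m$ are those of $J$.
\end{enumerate}
\end{corollary}

Part (iii) shows that the $C_n$-equivalence hypothesis cannot be removed from \cite[Theorem 1.7 (i)]{ito}. Part (iv) strengthens the theorem of \cite{hpw} for non-zero slopes.

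For cosmetic surgeries, the pattern $v_3=v_5=0$ does not continue: the next constraint involves the slope. As in \cite{ito}, let $j_5(K)$ be the coefficient of $h^5$ in the Jones polynomial $V_K(e^h)$, and $j_{1,6}(K)$ the coefficient of $n^6h^7$ in the normalized colored Jones polynomial $V_n(K;e^h)$.

\begin{corollary}
\label{corollary:cosmetic}
\begin{enumerate}
\item[(i)] If $r\in\Q\setminus\{0\}$ and $S^3(K,r)\cong-S^3(K,-r)$, then
\[ r^2j_5(K)+420\,j_{1,6}(K)=0. \]
\item[(ii)] For every integer $p\ne0$ there are infinitely many knots with $S^3(K,p)\cong-S^3(K,-p)$ and $j_5(K)\neq0$. These knots are not amphicheiral.
\end{enumerate}
\end{corollary}

Thus Ito's question has a negative answer at every non-zero integer slope. We do not know whether Theorem \ref{theorem:cosmetic} holds for non-integral slopes, and we do not treat reflectively cosmetic pairs with $r'\ne-r$.

Both theorems are proved by perturbing a trivial example with claspers. Starting from two copies of one knot and working with their dual knots is the viewpoint of \cite{hpw}. The use of an orientation reversing symmetry of order six that permutes three boundary tori is due to Ren \cite{ren}; we replace his Brunnian link exterior by the product of a pair of pants and a circle.

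\section{LMO invariant, surgery formula and claspers}
\label{section:LMO}

We follow the notation of \cite[Section 2]{ito}, except that we work over $\Q$ and do not set the theta graph to zero.

\subsection{Jacobi diagrams}

Jacobi diagrams are taken modulo the AS and IHX relations. For a diagram $D$ let $k(D)$ be the number of legs and $e(D)=-\chi(D)$. Its degree is $e+k$, and its number of trivalent vertices, called the \emph{internal degree}, is $i=2e+k$.

For $i\ge1$ let $\cC_i$ be the space of connected diagrams of internal degree $i$ without legs, and $\cP_i^{(k)}$ the space of those with $k\ge1$ legs. Put $\cP_i=\bigoplus_k\cP_i^{(k)}$ and $\cP=\prod_i\cP_i$. Each $\cP_i$ is finite dimensional, and $\cC_i=0$ for odd $i$. The involution $\iota(D)=(-1)^{e(D)}D$ splits each $x\in\cP$ as $x^++x^-$ with $x^\pm\in\cP^\pm$. Trees vanish in $\cP$, so $\cP_1=0$ and $\cP_2=\cP_2^+$ is spanned by the wheel with two legs.

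Let $D_{XY}$ be the result of gluing the legs $X$ and $Y$ of $D$. The \emph{closure} $\cl D$ is the sum over all perfect matchings of the legs of the diagram obtained by gluing the matched legs. We use three known facts \cite[Sections 3, 4]{vog}.
\begin{enumerate}
\item[(D1)] A connected diagram with one leg is zero. Hence so is any diagram with a legless piece attached by a single edge.
\item[(D2)] The map $\cl:\cP_i^{(2)}\to\cC_i$ is an isomorphism.
\item[(D3)] If $D$ is connected and has a trivalent vertex, the result of inserting a connected two-legged diagram $b$ in an edge of $D$ depends neither on the edge nor on the direction. We write it as $(\cl b)\#D$. On closed diagrams $\#$ is commutative and associative.
\end{enumerate}

For a leg $X$ of $D$, put $\dv_XD=\sum_{Y\ne X}D_{XY}$. Let $\cR_i^{(k)}\subset\cP_i^{(k)}$ be spanned by the differences
\begin{equation}
\label{eqn:rel}
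\dv_XD-\dv_{X'}D,
\end{equation}
where $D$ is connected and has $k+2$ legs. Since $\cl(\dv_XD)=\cl D$, the closure vanishes on $\cR_i^{(k)}$. The following converse is proved in Section \ref{section:computation}. It is not needed for Theorem \ref{theorem:pair}.

\begin{proposition}
\label{proposition:legs}
\begin{enumerate}
\item[(i)] $\cR_i^{(3)}=\cP_i^{(3)}$ for all $i$.
\item[(ii)] For even $i\ge4$, the map $\cl:\cP_i^{(4)}\to\cC_i$ is surjective with kernel $\cR_i^{(4)}$.
\end{enumerate}
\end{proposition}

\subsection{Kontsevich invariant and rational surgery formula}

Let $Z^\sigma(K)$ be the Kontsevich invariant of the zero-framed knot $K$, written in open Jacobi diagrams, and let $\Omega=Z^\sigma(\mathsf{Unknot})$. We define $z(K)\in\cP$ by
\[ Z^\sigma(K)=\Omega\sqcup\exp_\sqcup z(K). \]
By Kontsevich's theorem, $z$ identifies $\cV$ with the algebra of polynomials in the coordinates of $\cP$ \cite{bar}. If $K^*$ is the mirror image of $K$ with reversed orientation, then $z(K^*)=\iota z(K)$.

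Let $r=p/q\ne0$, and let $\Omega_q$ be obtained from $\Omega$ by dividing the $k$-legged part by $q^k$. The formula of \cite{bl} reads
\begin{equation}
\label{eqn:BL}
\widehat Z^{LMO}(S^3(K,r))=u_r\sqcup\Bigl\langle \partial_{\Omega^{-1}}\bigl(\Omega\sqcup\exp_\sqcup z(K)\bigr)\sqcup\Omega_q\,,\ \exp_\sqcup\bigl(-\tfrac1{2r}\,\mathsf{strut}\bigr)\Bigr\rangle .
\end{equation}
Here $u_r$ is independent of $K$ and has constant term $1$. The operator $\partial_C$ glues all legs of $C$ to some legs of its argument, and $\langle\ ,\ \rangle$ glues all legs of one side to all legs of the other, in both cases in all possible ways.

For $x\in\cP$ let $\Phi_r(x)\in\prod_i\cC_i$ be the connected part of the right side of (\ref{eqn:BL}), with $x$ in place of $z(K)$. The LMO invariant is group-like, so the coordinates of $\Phi_r(z(K))$ are the $\lambda_\alpha(S^3(K,r))$. Put $\cl_rD=(-1/r)^{k/2}\cl D$ for $k=k(D)$ even, and $\cl_rD=0$ for $k$ odd.

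\begin{lemma}
\label{lemma:triangular}
$\Phi_r(x)_i=\cl_r(x_i)+(\text{a polynomial in }x_1,\dots,x_{i-1})$.
\end{lemma}

\begin{proof}
The part of $\exp_\sqcup x$ of internal degree $i$ is $x_i$ plus a polynomial in the lower parts. Each of $\sqcup\,\Omega$, $\partial_{\Omega^{-1}}$, $\sqcup\,\Omega_q$ and $\sqcup\,u_r$ is the identity plus terms that raise the internal degree. The pairing with $\exp_\sqcup(-\mathsf{strut}/2r)$ is $\cl_r$, which preserves the internal degree.
\end{proof}

\subsection{Variation under clasper surgery}

We use graph claspers \cite{ha,ggp}, which we identify with their surgery links when we move them by a diffeomorphism. Clasper surgery preserves homology and the linking numbers of curves disjoint from the clasper. A leaf is \emph{special} if it bounds a disk that induces its framing and whose interior misses the clasper. Surgery on a connected clasper with a special leaf does not change the ambient manifold, by a homeomorphism supported near the clasper and the disk.

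Let $G$ be a connected graph clasper in the exterior of a knot $K$, with oriented leaves. Let $D$ be its underlying Jacobi diagram, whose legs correspond to the leaves. Define
\begin{equation}
\label{eqn:contraction}
[G]_K=\sum_{M}\ \prod_{\{X,Y\}\in M}\lk(X,Y)\prod_{X\text{ unmatched}}\lk(X,K)\ D_M,
\end{equation}
where $M$ runs over the partial matchings of the legs and $D_M$ is obtained by gluing the matched pairs.

\begin{lemma}
\label{lemma:clasper}
Suppose that $G$ has $i\ge1$ trivalent vertices and a leaf that is special in $S^3$; its disk may meet $K$. Then the knot $K_G$ obtained by surgery satisfies
\[ z(K_G)-z(K)=\varepsilon[G]_K+(\text{internal degree}>i). \]
The sign $\varepsilon=\pm1$ depends only on $G$ and the orientation of its neighborhood.
\end{lemma}

\begin{proof}
We apply Massuyeau's splitting formula \cite[Section 3.2]{mas} to the exterior of $K$, viewed as a Lagrangian cobordism from genus zero to genus one. For $i$ disjoint $Y$-claspers it computes the alternating sum of the LMO functor \cite{chm} over the surgeries on all subfamilies. The sum starts in internal degree $i$. Up to a universal sign, its leading term is obtained from the $i$ tripods by gluing some pairs of legs in all possible ways, with linking numbers as weights, and labelling the other legs by their homology classes.

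Break $G$ into $i$ $Y$-claspers by putting a Hopf pair of leaves on each internal edge. Since $G$ is connected, surgery on a proper subfamily leaves the exterior unchanged, so the alternating sum reduces to a single difference. Each new leaf is null-homologous in the exterior and links only its partner, so it must be glued to that partner. This rebuilds $D$, with a sign computed in a neighborhood of $G$, and the remaining gluings give (\ref{eqn:contraction}).

On the exterior of a knot in $S^3$ the LMO functor is $Z^\sigma$, up to connected sum with a fixed normalizing factor. Neither this factor nor the passage from $Z^\sigma$ to $z$ changes the lowest term of a difference.
\end{proof}

A half twist in an edge reverses $\varepsilon$, so we always arrange that $\varepsilon=1$.

\section{Proofs of the theorems}

We begin with a criterion for a triangular system of equations to generate all constraints.

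\begin{lemma}
\label{lemma:dense}
Let $W=\prod_{i\ge1}W_i$ be a product of finite dimensional $\Q$-vector spaces. Let $F_i(x)=L_i(x_i)+(\text{a polynomial in }x_1,\dots,x_{i-1})$, where each $L_i$ is linear and surjective. Choose linear maps $\pi_i$ on $W_i$ such that $(L_i,\pi_i)$ is bijective.
\begin{enumerate}
\item[(i)] The coordinates of the $F_i(x)$ and the $\pi_i(x_i)$ freely generate the polynomial algebra of $W$.
\item[(ii)] Let $S\subset W$ be a set on which all $F_i$ vanish. Suppose that for each $m$ there are a non-empty set $S_m\subset S$ and finite spanning sets $T_i$ of $\ker L_i$ $(i\le m)$ with the following property: for $x\in S_m$ and $y\in T_i$, some $x'\in S_m$ has $x'_j=x_j$ for $j<i$ and $x_i'=x_i+y$. Then the coordinates of the $F_i$ generate the ideal of polynomials vanishing on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): One solves for $x_1,x_2,\dots$ in turn.

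(ii): Put $u_i=\pi_i(x_i)$. Modulo the $F_i$, every polynomial is a polynomial in $u_1,\dots,u_m$ for some $m$. We show by induction on $i\le m$ that a polynomial $g(u_1,\dots,u_i)$ vanishing on $S_m$ is zero. For $x\in S_m$, the polynomial $g(u_1(x),\dots,u_{i-1}(x),\,\cdot\,)$ vanishes on a translate of the monoid generated by $\pi_i(T_i)$. This monoid is Zariski dense, since $\pi_i(T_i)$ spans. Hence the coefficients of $g$ as a polynomial in $u_i$ vanish on $S_m$, and they are zero by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:pair}]
We apply Lemma \ref{lemma:dense} with
\[ W_i=\cP_i\oplus\cP_i,\qquad F_i(x,x')=\Phi_r(x)_i-\Phi_r(x')_i,\qquad L_i(a,a')=\cl_ra-\cl_ra'. \]
By (D2), $L_i$ is onto $\cC_i$, and we may take for $\pi_i$ the map that forgets the two-legged part of $a'$. Both parts of the theorem follow once we construct the sets $S_m$.

\smallskip
\noindent\emph{Step 1: a family of pairs.}
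Take any knot $J$ and put $M=S^3(J,r)$. Let $C_1,C_2\subset M$ be disjoint knots, each isotopic to the core of the surgery, and let $N$ be the exterior of $C_1\cup C_2$. The boundary torus $\partial_jN$ of $C_j$ carries a curve $m_j$ that corresponds to the positive meridian of $J$. Surgery on $C_j$ along $m_j$ turns $M$ into a 3-sphere $\Sigma_j\supset N$, and the new core $K_j\subset\Sigma_j$ is a copy of $J$.

Fix collars $\partial_jN\times[0,1]$, with level $0$ on the boundary. Call a connected clasper in $N$ \emph{admissible} if it satisfies the following.
\begin{itemize}
\item[--] Each leaf is a parallel of $m_j$ in the torus $\partial_jN\times\{1\}$, framed by that torus, for $j=1$ or $2$. We call $j$ its color.
\item[--] Both colors occur, and the rest of the clasper lies outside the collars.
\end{itemize}
A leaf of color $j$ is special in $\Sigma_j$, with a disk that misses all other admissible claspers. So surgery on a disjoint family $\mathcal G$ of admissible claspers turns $K_1$ and $K_2$ into knots in $S^3$. The longitudes are unchanged, and $r$-surgery on either knot gives $M_{\mathcal G}$. Any connected diagram $D$ whose legs are colored by $1$ and $2$, with both colors used, is realized by an admissible clasper disjoint from a given $\mathcal G$.

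\smallskip
\noindent\emph{Step 2: the variation.}
Put $t=-1/r$ and $c=\lk_M(m_1,m_2)$. Disjoint curves $X,Y\subset N$ satisfy
\[ \lk_M(X,Y)=\lk_{\Sigma_j}(X,Y)+t\,\lk_{\Sigma_j}(X,K_j)\lk_{\Sigma_j}(Y,K_j). \]
In $\Sigma_j$, a leaf of color $j$ links $K_j$ once and links no other leaf. So two leaves of the same color have linking number $t$ in $M$. It follows that in $\Sigma_j$ a leaf of the other color has linking number $c/t$ with $K_j$, and two such leaves have linking number $t-c^2/t$.

Let $D$ have internal degree $i$. By Lemma \ref{lemma:clasper}, adding a clasper that realizes $D$ leaves $(z(K_1),z(K_2))$ unchanged below internal degree $i$. In internal degree $i$ it adds an element $\delta_c(D)\in W_i$ that is independent of $\mathcal G$ and polynomial in $c$. As $F_i$ vanishes before and after the surgery, $\delta_c(D)\in\ker L_i$.

Passing $C_2$ through $C_1$ changes $c$ by $\pm q^2$, where $r=p/q$. Thus infinitely many values of $c$ are realized, and $\delta_c(D)\in\ker L_i$ holds identically in $c$.

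\smallskip
\noindent\emph{Step 3: the variations span $\ker L_i$.}
We first prove this for $c=0$, whether or not this value is realized. A non-zero diagram $a\in\cP_i$ is not a tree. Color its legs by $1$, cut a non-separating edge, and color the two new legs by $2$. The resulting diagram $D$ has $\delta_0(D)=(ta,b)$ with $b\in\cP_i^{(2)}$. Exchanging the colors gives $(b,ta)$.

Given an element of $\ker L_i$, we subtract variations of the first kind to make its first component zero. We then subtract variations of the second kind to make its second component zero. What remains is an element $(b,0)\in\ker L_i$ with $b\in\cP_i^{(2)}$, and (D2) gives $b=0$.

There are finitely many colored diagrams of internal degree $i$, and rank is lower semicontinuous. So the $\delta_c(D)$ span $\ker L_i$ for all but finitely many $c$. Given $m$, choose $C_1,C_2$ so that this holds for all $i\le m$. The pairs $(z(K_1),z(K_2))$ obtained from all families $\mathcal G$ form the required set $S_m$.
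\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:pair}]
(i): By Lemma \ref{lemma:triangular}, (D2) and Lemma \ref{lemma:dense} (i), $\cV$ is freely generated by the coordinates of $\Phi_r(z)$ and the coordinates $u$ of the parts of $z$ with at least three legs. Write $v=g(\Phi_r,u)$. If $v$ is determined by $r$-surgery, Theorem \ref{theorem:pair} gives $g(\Phi,u)=g(\Phi,u')$ identically, so $g$ does not involve $u$. The converse is clear.

(ii): For even $i\ge4$, the closure maps each of $\cP_i^{(2)}$ and $\cP_i^{(4)}$ onto $\cC_i$. The vectors $(-1/r,-1/r')$ and $(1/r^2,1/r'^2)$ are independent, so $(\cl_r,\cl_{r'}):\cP_i\to\cC_i\oplus\cC_i$ is onto. By Lemma \ref{lemma:dense} (i), $a_2$ and the coordinates of $\Phi_r(z)_i$ and $\Phi_{r'}(z)_i$ for $i\ge4$ are algebraically independent. For $i=2$ both coordinates are affine functions of $a_2$. The claim now follows from (i).

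(iii): The invariant $a_{2m}$ is a non-zero multiple of the coordinate of $z_{0,2m}$, plus a polynomial in those of the $z_{0,2l}$ with $l<m$ \cite{bg}. Apply Theorem \ref{theorem:pair} (ii).

(iv): Take an even $i\ge4$ with $i>2m$, and run the construction above with the given $J$. Since $\dim\cP_i>\dim\cC_i$, the space $\ker L_i$ contains some $(a,0)\ne0$. So some $\delta_c(D)$ has unequal components. The two knots produced by this one clasper agree with $J$ below internal degree $i$, and hence in degree $\le m$. They differ in a part with an even number of legs, so they are distinct as unoriented knots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:cosmetic}]
Since $-S^3(K,-p)\cong S^3(K^*,p)$, we apply Lemma \ref{lemma:dense} with
\[ W_i=\cP_i,\qquad F_i(x)=\Phi_p(x)_i-\Phi_p(\iota x)_i,\qquad L_i(a)=2\cl_p(a^-). \]
The map $F_2$ is identically zero, and we give it the target $0$. For even $i\ge4$, exactly one of $\cP_i^{(2)}$ and $\cP_i^{(4)}$ lies in $\cP^-$. So $L_i$ is onto $\cC_i$, by (D2) or Proposition \ref{proposition:legs} (ii). We can choose $\pi_i$ with kernel inside that summand. Both parts of the theorem again follow once we construct the sets $S_m$.

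\smallskip
\noindent\emph{Step 1: a symmetric description of the unknot.}
Let $P$ be the round sphere minus three equal disks, evenly spaced along the equator, and let $N=P\times S^1$. On the boundary torus $\partial_jN$ $(j\in\Z/3)$ let $f_j$ be the fiber and $b_j$ the oriented boundary curve of $P$.

Let $\varphi$ act on $P$ by the rotation through $2\pi/3$ followed by the reflection in the equator, and on $S^1$ by the rotation through $\pi/3$. Then $\varphi$ reverses the orientation of $N$ and generates a free action of $\Z/6$. It satisfies $\varphi(f_j)=f_{j+1}$ and $\varphi(b_j)=-b_{j+1}$.

For $s\in\Z/3$ and $\nu=\pm p$, put
\[ \nu_s=0,\qquad\nu_{s+1}=\nu,\qquad\nu_{s+2}=-\nu. \]
Filling $N$ along $b_j+\nu_jf_j$ for both $j\ne s$ gives a circle bundle over a disk. This is a solid torus with meridian $b_s$. Filling also along $f_s$ gives a 3-sphere $\Sigma(s,\nu)$. The last core is an unknot $K(s,\nu)$ with longitude $\pm b_s$, which we orient so that $f_s$ is its positive meridian. The map $\varphi$ extends to an orientation reversing homeomorphism
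\begin{equation}
\label{eqn:shift}
\Sigma(s,\nu)\to\Sigma(s+1,-\nu)
\end{equation}
that matches the knots and their positive meridians.

Let $N(n_0,n_1,n_2)$ be the filling along the curves $b_j+n_jf_j$. Then $\varphi$ also extends to an orientation reversing homeomorphism
\begin{equation}
\label{eqn:cosmetic}
N(-p,p,-p)\to N(p,p,-p).
\end{equation}
These two manifolds are the surgeries on $K(0,p)$ with slopes $p$ and $-p$, in some order.

\smallskip
\noindent\emph{Step 2: a family of knots.}
Fix $\varphi$-invariant product collars $\partial_jN\times[0,2]$. Now call a connected clasper \emph{admissible} if it satisfies the following.
\begin{itemize}
\item[--] Each leaf is a fiber in some $\partial_jN\times\{1\}$, with color $f_j$, or a horizontal circle in some $\partial_jN\times\{2\}$, with color $b_j$. It is framed by the torus containing it.
\item[--] All of $f_0,f_1,f_2$ occur, and the rest of the clasper misses every $\partial_jN\times[0,1]$.
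\end{itemize}
A leaf of color $f_s$ is special in $\Sigma(s,\nu)$, with a disk missing all other admissible claspers. Let $\mathcal G$ be a disjoint union of orbits $G,\varphi G,\dots,\varphi^5G$ of admissible claspers. Surgery on $\mathcal G$ turns $K(0,p)$ into a knot $K_{\mathcal G}$ in $S^3$. The map $\varphi$ still acts on $N_{\mathcal G}$, so (\ref{eqn:cosmetic}) gives
\[ S^3(K_{\mathcal G},p)\cong-S^3(K_{\mathcal G},-p). \]
For every $m$ we let $S_m$ be the set of all $z(K_{\mathcal G})$.

Let $D$ be a connected colored diagram that uses all of $f_0,f_1,f_2$. Choose its leaves at generic positions and its edges in general position. As the action is free, we get a clasper $G$ whose six translates are disjoint from each other and from a given $\mathcal G$.

\smallskip
\noindent\emph{Step 3: the variation.}
For a suitable orientation of $N$, the linking numbers of distinct leaves in $\Sigma(s,\nu)$ are
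\begin{equation}
\label{eqn:lk}
\begin{gathered}
\lk(f_j,K(s,\nu))=1,\qquad \lk(b_j,K(s,\nu))=-\nu_j,\qquad \lk(f_j,f_l)=0,\\
\lk(f_j,b_l)=\delta_{jl}-\delta_{sl},\qquad \lk(b_j,b_l)=-\nu_j(\delta_{jl}-\delta_{sl})\ \ (j\ne s),\qquad\lk(b_s,b_s)=0.
\end{gathered}
\end{equation}
Indeed, $f_s$ bounds a disk missing the other leaves. For $j\ne s$, a vertical annulus from $f_j$ to $f_s$ crosses $b_j$ and $b_s$ once each, with opposite signs. Also $b_j$ is homologous to $-\nu_jf_j$ inside the $j$-th collar and filling torus. Finally, $b_0+b_1+b_2$ bounds a copy of $P$.

Let $\Theta_\nu(D)$ be the sum over $s\in\Z/3$ of the expression (\ref{eqn:contraction}) with the weights (\ref{eqn:lk}). We add the six claspers $\varphi^jG$ one at a time. By (\ref{eqn:shift}), the contribution of $\varphi^jG$ in $\Sigma(0,p)$ is $\iota^j$ applied to the contribution of $G$ in $\Sigma(-j,(-1)^jp)$. So if $D$ has internal degree $i$, Lemma \ref{lemma:clasper} shows that $z(K_{\mathcal G})$ is unchanged below internal degree $i$, and changes in internal degree $i$ by
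\begin{equation}
\label{eqn:delta}
\delta(D)=\Theta_p(D)+\iota\Theta_{-p}(D)=\bigl(\Theta_p(D)+\Theta_{-p}(D)\bigr)^++\bigl(\Theta_p(D)-\Theta_{-p}(D)\bigr)^-.
\end{equation}
Let $\Delta$ be the span of these elements. As before $\Delta\subset\ker L_i$, and it remains to prove equality.

\smallskip
\noindent\emph{Step 4: opening a diagram.}
Every non-zero diagram $a\in\cP_i$ has a leg whose adjacent vertex lies on a cycle. To see this, cut $a$ along its separating internal edges. The pieces are arranged in a tree, and we look at an extremal piece. It is not a single vertex, by AS, and it is not legless, by (D1). So it has a leg, and all its trivalent vertices lie on cycles.

Call such a leg $B$, and cut an edge of the cycle at the vertex of $B$. We obtain a connected diagram $D$, an \emph{opening} of $a$, with new legs $A$ and $X_1$. Here $A$ and $B$ share a vertex, and $D_{AX_1}=a$. Color $A$, $B$ and one more original leg by $f_0$, $f_1$ and $f_2$ respectively.

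By AS, a term of $\Theta_\nu(D)$ vanishes unless $A$ or $B$ is glued, and $D_{BX}=-D_{AX}$ for any other leg $X$. If $X$ has color $b_l$, the two terms whose only gluing joins $X$ to $A$ or to $B$ therefore add up to
\begin{equation}
\label{eqn:open}
(\delta_{0l}-\delta_{1l})\,D_{AX}\cdot(\text{the weights of the unmatched legs}).
\end{equation}

\smallskip
\noindent\emph{Step 5: $\Delta$ contains $\cP_i^+$.}
Let $a\in\cP_i^+$ be a non-zero diagram. If it has at least three legs, color them using only $f_0,f_1,f_2$. If it has two legs, take an opening and color $X_1$ by $b_0$. In both cases $\Theta_\nu=3a$, so $6a\in\Delta$.

By (\ref{eqn:delta}), it follows that $\Delta$ also contains the $\cP^-$-component of the part of $\Theta_\nu(D)$ that is odd in $\nu$, evaluated at $\nu=p$.

\smallskip
\noindent\emph{Step 6: $\Delta$ contains $\cR_i^{(k)}$ for $k\ge3$.}
Let $D$ have $k+2$ legs. Color $X$ by $b_1$, color $X'$ by $b_2$, and color the other legs using all of $f_0,f_1,f_2$. The terms odd in $\nu$ are those with exactly one gluing. Gluing $X$ to a leg of color $f_j$ has total weight
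\[ \sum_s(\delta_{j1}-\delta_{s1})(-\nu_2)=\nu. \]
Gluing $X'$ to such a leg has total weight $\sum_s(\delta_{j2}-\delta_{s2})(-\nu_1)=-\nu$. Gluing $X$ to $X'$ has total weight $0+\nu-\nu=0$. So the odd part of $\Theta_\nu(D)$ is $\nu(\dv_XD-\dv_{X'}D)$, and Step 5 gives the claim.

\smallskip
\noindent\emph{Step 7: reducing the number of legs.}
Let $a\in\cP_i^-$ be a non-zero diagram with $k\ge5$ legs. We show that modulo $\Delta$ it is a combination of diagrams with fewer legs. We use the identity
\[ \sum_s(-\nu_j)^2(-\nu_{j+1})=\nu^3. \]
If $k\ge6$, color three legs by $b_1,b_1,b_2$ and the others using all of $f_0,f_1,f_2$. Then $\Theta_\nu=\nu^3a+(\text{fewer legs})$.

If $k=5$, take an opening $D$, whose uncolored legs are $X_1,\dots,X_4$. Color two of them, $X_j$ and $X_l$, by $b_0$, and the other two by $b_2$. By (\ref{eqn:open}),
\[ \Theta_\nu(D)=\nu^3(D_{AX_j}+D_{AX_l})+(\text{fewer legs}). \]
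Adding the cases $\{j,l\}=\{1,2\},\{1,3\}$ and subtracting the case $\{2,3\}$ gives $2\nu^3a+(\text{fewer legs})$.

\smallskip
Now let $x\in\ker L_i$. By Steps 5--7, (D1) and Proposition \ref{proposition:legs} (i), $x$ is congruent modulo $\Delta$ to some $x'\in\cP_i^-$ involving only diagrams with two or four legs. Only one of these two numbers occurs in $\cP_i^-$, so $L_i(x')=0$ gives $\cl x'=0$. With two legs, $x'=0$ by (D2). With four legs, $x'\in\cR_i^{(4)}\subset\Delta$ by Proposition \ref{proposition:legs} (ii). Hence $\Delta=\ker L_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:cosmetic}]
(i): Connected diagrams of degree $\le6$ with an odd number of legs vanish \cite{bar,bar2}. So below internal degree $8$, $z(K)^-$ consists of $z_{1,2}$ and $z_{1,4}$. Their coordinates are $v_3$ and $v_5$, which vanish by \cite[Corollaries 1.3, 1.5]{ito}. In internal degree $8$, Lemma \ref{lemma:triangular} turns the equation $\Phi_r(z)=\Phi_r(\iota z)$ into
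\begin{equation}
\label{eqn:deg4}
r^2\cl z_{3,2}(K)+\cl z_{1,6}(K)=0.
\end{equation}

Apply the $\mathfrak{sl}_2$ weight system with the trace form. It sends $z_{e,2m}(K)$ to a multiple $c_{e,2m}$ of the $m$-th power of the quadratic invariant. Since $\dim\mathfrak{sl}_2=3$, it sends the closure to $(2m+1)!!\,c_{e,2m}$. Thus (\ref{eqn:deg4}) gives $3r^2c_{3,2}+105c_{1,6}=0$.

On the $n$-dimensional irreducible representation, the symmetrized $m$-th power acts by a polynomial in $n$ with leading term $(n^2/2)^m$. For $m=1$ it acts by $(n^2-1)/2$. If each diagram is weighted by $h^{\deg}$, then $V_n(K;e^{-h})$ is the value of $Z^\sigma(K)$ divided by that of $\Omega$. The lowest term of odd degree in $Z^\sigma(K)$ is $z_{3,2}$, and its only six-legged term of degree $7$ is $z_{1,6}$. Hence
\[ j_5(K)=-\tfrac32c_{3,2},\qquad j_{1,6}(K)=-\tfrac18c_{1,6}, \]
which gives (i).

(ii): The linear function $c_{1,6}$ of $z_{1,6}$ is non-zero, as one sees on the six-legged wheel with a bubble inserted. By Theorem \ref{theorem:cosmetic} (ii) it takes infinitely many values on the knots in question, and by (i) so does $j_5$. An amphicheiral knot has $j_5=0$.
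\end{proof}

\section{Some symmetric group computations}
\label{section:computation}

It remains to prove Proposition \ref{proposition:legs}. We first ignore connectedness and the IHX relation, which leaves a question about representations of symmetric groups. See \cite[Chapter I]{mac} for the symmetric functions used below.

Let $E_k$ be the permutation representation of $\mathfrak S_d$ whose basis consists of the choices of $k$ elements of $\{1,\dots,d\}$, called legs, together with a perfect matching of the rest. The operations $\dv_X$ and $\cl$ make sense here. Let $\overline E_k$ be the quotient of $E_k$ by the differences (\ref{eqn:rel}). We index irreducible representations by partitions $\mu=(\mu_1,\mu_2,\dots)$.

\begin{lemma}
\label{lemma:E}
\begin{enumerate}
\item[(i)] Every constituent of $\overline E_3$ has the form $(m,2^l)$ with $m\ge3$ odd and $l\ge0$.
\item[(ii)] If $\mu_1\ge3$, then $\cl:\overline E_4\to E_0$ is an isomorphism on $\mu$-isotypic components.
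\end{enumerate}
\end{lemma}

\begin{proof}
Consider polynomials $w(g,x)$ in a symmetric $d\times d$ matrix $g$ and a vector $x$, of degree $k$ in $x$ and $(d-k)/2$ in $g$. They form a representation of $GL_d$ whose $(1,\dots,1)$-weight space is $E_k$: a matched pair is a factor $g_{ab}$, and a leg is a factor $x_a$. So this representation corresponds to $E_k$ under Schur--Weyl duality.

Write $\partial_a=\partial/\partial x_a$ and $\nabla_{ab}=(1+\delta_{ab})\partial/\partial g_{ab}$. The adjoint of $(D,X)\mapsto\dv_XD$ breaks a matched pair into a marked and an unmarked leg. With variables $\theta_a$ for the marked leg, it is
\[ w\mapsto\sum_a\theta_a\omega_a,\qquad \omega_a=\sum_bx_b\nabla_{ab}w. \]
An element annihilates the differences (\ref{eqn:rel}) exactly when its image is insensitive to the choice of marked leg, that is, lies in the image of $\sum_a\theta_a\partial_a$. Thus the dual of $\overline E_k$ corresponds to the space of $w$ with $\partial_a\omega_b=\partial_b\omega_a$ for all $a,b$.

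Let $w$ be a highest weight vector of weight $\mu$ in this space. By Pieri's rule $\mu_1\ge k$. The orbit of $g=1$ under the Borel subgroup is dense, so $w$ is determined by its restriction to $g=1$, and we work there from now on. The diagonal matrices with entries $\pm1$ show that $w$ has the parity of $\mu_a$ in the variable $x_a$.

The Lie algebra acts by the operators $x_a\partial_b+\sum_cg_{ac}\nabla_{bc}$. The highest weight condition therefore gives $\nabla_{ab}w=\delta_{ab}\mu_aw-x_a\partial_bw$ for $a\le b$. Hence $\omega_1=(\mu_1-k)x_1w$, and for $a\ge2$
\[ \omega_a=\Lambda_aw-x_1^2\partial_aw,\qquad \Lambda_a=x_a\Bigl(\mu_a-\sum_{b\ge a}x_b\partial_b\Bigr)-\Bigl(\sum_{1<b<a}x_b^2\Bigr)\partial_a. \]
Write $w=\sum_jx_1^jw_j$, where $w_j$ is homogeneous of degree $k-j$ in $x_2,\dots,x_d$, and put $w_j=0$ outside $0\le j\le k$. The equation $\partial_1\omega_a=\partial_a\omega_1$ becomes
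\begin{equation}
\label{eqn:recursion}
(\mu_1-k+j+2)\,\partial_aw_j=(j+2)\,\Lambda_aw_{j+2}\qquad(a\ge2,\ j\ge-1).
\end{equation}
So the constant $w_k$ determines $w$, and $\mu$ has multiplicity at most one in $\overline E_k$. If it occurs, then $x_1^k$ appears in $w$. By the parity statement, $\mu_1\equiv k\pmod2$ and all other parts of $\mu$ are even.

(i): Take $k=3$, $w_3=1$ and $a=2$. The cases $j=1$ and $j=-1$ of (\ref{eqn:recursion}) read $\mu_1\partial_2w_1=3\mu_2x_2$ and $(\mu_2-2)x_2w_1=0$. Thus $\mu_2\in\{0,2\}$.

(ii): The representation $E_0$ contains each $\mu$ with all parts even once, and nothing else. So we need only show that $\cl$ is non-zero on the component of such a $\mu$ with $\mu_1\ge4$. The corresponding highest weight vector $u(g)$ is a product of leading principal minors, and equals $\prod_ag_{aa}^{\mu_a/2}$ on diagonal matrices. The adjoint of $\cl$ sends $u$ to the coefficient of $\epsilon^2$ in $u(g+\epsilon xx^T)$. At $g=1$ and $x=(1,0,\dots,0)$ this is $\binom{\mu_1/2}{2}\ne0$.
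\end{proof}

Let $U_i$ be the representation of $\mathfrak S_{3i}$ induced from the character of $\mathfrak S_3\wr\mathfrak S_i$ given by the product of the signs of the $i$ factors $\mathfrak S_3$. It describes $i$ trivalent vertices modulo AS, and its Frobenius characteristic is the plethysm $h_i[e_3]$.

\begin{lemma}
\label{lemma:U}
\begin{enumerate}
\item[(i)] No partition $(m,2^l)$ with $m\ge3$ odd occurs in $U_i$.
\item[(ii)] If $i\ge5$, every constituent of $U_i$ has $\mu_1\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S^c=\mathrm{Sym}^c\Q^2$. Conjugation of partitions sends $h_i[e_3]$ to $e_i[h_3]$. In two variables this is the character of $\bigwedge^iS^3$, which is zero for $i\ge5$. This proves (ii).

For (i), put $\beta=i-m$, which is even because $3i=m+2l$. Expanding the Jacobi--Trudi determinant along its first row gives
\[ s_{(m,2^l)}=\sum_j(-1)^jh_{m+j}\,e_j^\perp s_{(2^l)}. \]
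Also $h_a^\perp\bigl(h_i[e_3]\bigr)=h_a[e_2]\,h_{i-a}[e_3]$. After conjugation, the multiplicity of $(m,2^l)$ is therefore $\sum_{b=0}^4(-1)^bN_b$, where
\[ N_b=\dim\Bigl(S^j\otimes\mathrm{Sym}^{m+j}(S^2)\otimes{\textstyle\bigwedge^b}S^3\Bigr)^{SL_2},\qquad j=\beta-b, \]
and $N_b=0$ if $j<0$.

We have $\mathrm{Sym}^a(S^2)=S^{2a}\oplus S^{2a-4}\oplus\cdots$. For $b=0,\dots,4$ the spaces $\bigwedge^bS^3$ are $S^0$, $S^3$, $S^0\oplus S^4$, $S^3$, $S^0$. Since $m$ is odd and $2(m+j)\ge j+4$, the number $N_b$ counts the constituents $S^c$ of $S^j\otimes\bigwedge^bS^3$ with $c\equiv2b+2\pmod4$. The Clebsch--Gordan rule gives
\[
\begin{array}{l|ccccc}
 &N_0&N_1&N_2&N_3&N_4\\ \hline
\beta\le0&0&0&0&0&0\\
\beta=2&1&1&0&0&0\\
\beta=4&0&2&3&1&0\\
\beta=6,10,14,\dots&1&2&2&2&1\\
\beta=8,12,16,\dots&0&2&4&2&0
\end{array}
\]
and each row has alternating sum zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:legs}]
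For $i=4,6$ the spaces $\cP_i^{(4)}$ and $\cC_i$ are one-dimensional \cite{bar2,vog}. The former is spanned by the four-legged wheel, with a bubble inserted when $i=6$, and its closure has non-zero $\mathfrak{sl}_2$ weight. So in (ii) we may assume $i\ge8$.

\smallskip
\noindent\emph{Step 1: possibly disconnected diagrams.}
Let $\cM_k$ be the space of possibly disconnected diagrams with internal degree $i$, with $k$ legs and without strut components. Let $\widetilde\cR_k\subset\cM_k$ be spanned by the differences (\ref{eqn:rel}) for all such $D$ with $k+2$ legs. We claim that
\begin{equation}
\label{eqn:disconnected}
\cM_3=\widetilde\cR_3,\qquad \cl:\cM_4/\widetilde\cR_4\xrightarrow{\ \sim\ }\cM_0\quad(i\ge8).
\end{equation}

Label the $3i$ half-edges at the trivalent vertices. If only AS is imposed, $\cM_k/\widetilde\cR_k$ is the space of coinvariants $(U_i\otimes\overline E_k)_{\mathfrak S_{3i}}$, and $\cM_0$ is $(U_i\otimes E_0)_{\mathfrak S_{3i}}$. In that setting (\ref{eqn:disconnected}) follows from Lemmas \ref{lemma:E} and \ref{lemma:U}.

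The first statement clearly survives IHX. The second survives if every closed IHX relation is the closure of a combination of four-legged IHX relations. These relations are parametrized by graphs with one four-valent and $i-2$ trivalent vertices. That is, they are the image of $(U'\otimes E_k)_{\mathfrak S_{3i-2}}$, where $U'$ has characteristic $h_1^4\cdot h_{i-2}[e_3]$. By Lemma \ref{lemma:U} (ii) all constituents of $U'$ have $\mu_1\ge3$, so Lemma \ref{lemma:E} (ii) gives the required surjectivity.

\smallskip
\noindent\emph{Step 2: a retraction onto connected diagrams.}
For $k=3,4$ define $\rho:\cM_k\to\cP_i^{(k)}$ as follows. If $a$ is connected and $\Gamma_1,\dots,\Gamma_s$ are closed and connected, put
\[ \rho(\Gamma_1\sqcup\dots\sqcup\Gamma_s\sqcup a)=(2-k)^s\,\Gamma_1\#\cdots\#\Gamma_s\#a. \]
Let $\rho$ vanish on diagrams in which at least two components have legs. We claim that $\rho(\widetilde\cR_k)\subset\cR_i^{(k)}$. Equivalently, $\rho(\dv_XD)$ is independent of $X$ modulo $\cR_i^{(k)}$.

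The operation $\Gamma\#$ preserves the differences (\ref{eqn:rel}), so we may assume that $D$ has no closed component. By (D1) we may assume that it has no one-legged component. If $D$ is connected there is nothing to prove. If $D$ consists of three two-legged components, then $\rho(\dv_XD)=0$. If $D=b\sqcup a$, where $b$ has two legs and $a$ is connected, then
\[ \dv_XD=\begin{cases}(\cl b)\sqcup a+k\,(\cl b)\#a&(X\text{ in }b),\\ 2\,(\cl b)\#a+b\sqcup\dv_Xa&(X\text{ in }a).\end{cases} \]
In both cases $\rho(\dv_XD)=2(\cl b)\#a$.

For $k=3$ there is no other case. As $\rho$ is the identity on connected diagrams, (\ref{eqn:disconnected}) now proves (i).

\smallskip
\noindent\emph{Step 3: two three-legged components.}
For $k=4$ there remains the case $D=u\sqcup u'$, where $u$ and $u'$ have three legs each. We use linear combinations $V$ of connected diagrams with one marked leg. Write $|V|$ for the result of forgetting the mark, and $\dv V$ for the divergence at the mark. Write $V\triangleright V'$ for the sum of all gluings of the marked leg of $V$ to an unmarked leg of $V'$, where $V'$ may or may not have a mark.

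By (D1), $\dv_XD=(u,X)\triangleright u'$ for $X$ in $u$, and similarly for $X$ in $u'$. The sum of $\dv_XD$ over the legs of $u$ equals the sum over the legs of $u'$. By symmetry it thus suffices to show that $V\triangleright u'\in\cR_i^{(4)}$ for $V=(u,X)-(u,X')$.

We have $|V|=0$, and $\dv V=0$ by (D1). By (i), $u'=\dv V'$ for some five-legged $V'$ with $|V'|=0$. Put $V''=V\triangleright V'-V'\triangleright V$. The terms symmetric in $V$ and $V'$ cancel, as for the bracket of two vector fields, and we get
\begin{align*}
|V''|&=V\triangleright|V'|-V'\triangleright|V|=0,\\
\dv V''&=V\triangleright\dv V'-V'\triangleright\dv V=V\triangleright u'.
\end{align*}
Now $V''$ is a combination of connected six-legged diagrams. So modulo $\cR_i^{(4)}$ we have $\dv V''\equiv\frac16\sum_X\dv_X|V''|=0$. This completes the proof that $\rho(\widetilde\cR_4)\subset\cR_i^{(4)}$.

\smallskip
\noindent\emph{Step 4: proof of (ii).}
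If $a\in\cP_i^{(4)}$ and $\cl a=0$, then $a\in\widetilde\cR_4$ by (\ref{eqn:disconnected}). Hence $a=\rho(a)\in\cR_i^{(4)}$.

For surjectivity, define $\rho:\cM_0\to\cC_i$ by $\rho(\Gamma_0\sqcup\dots\sqcup\Gamma_s)=(-2)^s\Gamma_0\#\cdots\#\Gamma_s$. For connected two-legged diagrams $b,b'$, this map kills
\[ \cl(b\sqcup b')=\cl b\sqcup\cl b'+2\,(\cl b)\#(\cl b'). \]
It follows that $\rho\circ\cl=\cl\circ\rho$ on $\cM_4$. By (\ref{eqn:disconnected}), any $\Gamma\in\cC_i$ is $\cl y$ for some $y\in\cM_4$. Then $\Gamma=\rho(\Gamma)=\cl(\rho(y))$.
\end{proof}

\end{document}
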